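\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BC{\mathbb{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\e{\mathrm{e}}
\newcommand\one{\mathbf{1}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\norm[2]{\Vert{#1}\Vert_{#2}}
\newcommand\prodo[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Endpoint estimates for Gaussian Riesz transforms]
{A short proof of the endpoint estimates \\ for first-order
Ornstein--Uhlenbeck \\ Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


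\begin{abstract}
Mauceri, Meda and Sj\"ogren found which first-order Riesz transforms of the
Ornstein--Uhlenbeck operator map $H^1(\ga)$ to $L^1(\ga)$, and which map
$L^\infty(\ga)$ to $BMO(\ga)$. Their answer on the line differs from that in
higher dimensions. We give a short, self-contained proof of the whole theorem.
The positive results are read off from Mehler's formula and the heat equation,
without computing the kernels of the transforms. The negative results all come
from one function, the sign of a coordinate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ga$ be the probability measure $\pi^{-d/2}\,\e^{-|x|^2}\wrt x$ on $\BR^d$,
and let
$$
\cL=-\frac12\,\Delta+x\cdot\nabla
$$
be the Ornstein--Uhlenbeck operator. As a self-adjoint operator on $L^2(\ga)$,
it equals $\sum_{j\ge0} j\,\Pi_j$, where $\Pi_j$ projects orthogonally onto the
span of the Hermite polynomials $H_\alpha$ with $|\alpha|=j$. Put
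$M(j)=j^{-1/2}$ for integers $j\ge1$ and $M(j)=0$ for integers $j\le0$. Write
$\partial_i=\partial/\partial x_i$, and let $\partial_i^*=2x_i-\partial_i$ be
its formal adjoint with respect to $\ga$. The first-order Riesz transforms are
given on polynomials by
\begin{equation}\label{f: def}
R_i=\partial_iM(\cL),\quad S_i=M(\cL)\partial_i,\quad
R_i^*=M(\cL)\partial_i^*,\quad S_i^*=\partial_i^*M(\cL).
\end{equation}
Their $L^p(\ga)$ theory for $1<p<\infty$ goes back to Meyer \cite{Me}; for weak
type $1$ estimates, see \cite{FGS,AFS}.

Mauceri and Meda \cite{MM} introduced spaces $H^1(\ga)$ and $BMO(\ga)$ adapted
to $\ga$, and showed that $R_i$ maps $L^\infty(\ga)$ to $BMO(\ga)$. Mauceri,
Meda and Sj\"ogren \cite{MMS} then settled both endpoints for all four
transforms: all eight estimates hold when $d=1$, and exactly four of them hold
when $d\ge2$. Other Hardy spaces, which $R_i$ maps to $L^1(\ga)$ in every
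dimension, were later found by Portal \cite{Po} and Bruno \cite{B1}, and
transforms of higher order are treated in \cite{BDS}. A similar dependence on
the dimension occurs for the inverse Gauss measure \cite{B2}.

As far as we know, the original proof is the only published proof of the full
result of \cite{MMS}. Its positive part uses the singular integral theory of
\cite{MM} and four verifications of a H\"ormander condition, one in \cite{MM}
and three in \cite{MMS}. Its negative part bounds the kernels from below on a
family of parabolic regions.

Our purpose is to give a simpler proof. We work with bounded functions, and
write each transform as a derivative of a time integral of the semigroup
$\e^{-t\cL}$. On a ball of radius $r$, the times $t<r^2$ are handled for all
four transforms at once. For $t>r^2$, the transforms $R_i$ and $S_i$ require
only the uniform bound for the second derivatives of $\e^{-t\cL}f$. For their
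adjoints on the line, one uses instead the identity
$\partial_1\partial_1^*=2(\cL+1)$. When $d\ge2$, we take $f(x)=\sgn x_2$. The
variables then separate, and both $R_1^*f$ and $S_1^*f$ have the form
$2x_1u(x_2)$, with $u$ odd and $u(s)\ge c\,s\log(1/s)$ for $0<s<1$. Such a
function is not in $BMO(\ga)$. The only facts about $\cL$ that we assume are the
elementary properties of Hermite polynomials and Mehler's formula; see
\cite{Sj}. No theorem from \cite{MM} or \cite{MMS} is used, and in particular we
do not need to know the dual of $H^1(\ga)$.

Several ingredients are borrowed. A cut at times of order $r^2$ is usual in the
study of Riesz transforms (see, for instance, \cite{ACDH}), and it is made in
\cite[Section~5]{MMS}, following \cite{MM}. The integration by parts in
Section~\ref{s: one} is the semigroup form of one performed on the kernel in
\cite[Section~4]{MMS}. The commutation relations behind \eqref{f: shift} are
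standard. The splitting of $f$ in Lemma~\ref{l: criterion} and the truncation in
Lemma~\ref{l: duality} are classical Euclidean arguments
\cite[Chapter~IV]{St}. We do not know of an earlier use of the example
$\sgn x_2$ for this problem. However, the atoms tested in \cite{MMS} are also
odd in a direction transverse to the drift, and we use essentially the same
location and scale. The role of the transverse directions for a constant drift
is studied by Bui and Ly \cite{BL}.

Section~\ref{s: prel} fixes the notation and disposes of small times. The
theorem is stated in Section~\ref{s: results}. Sections~\ref{s: one},
\ref{s: all} and \ref{s: unb} prove its assertions about $BMO(\ga)$, and
Section~\ref{s: dual} transfers them to $H^1(\ga)$.

\section{Preliminaries}\label{s: prel}

We write $C$ and $c$ for positive constants that depend on $d$ alone and may
change from line to line. Norms and inner products are taken with respect
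to~$\ga$.

An open ball $B$ with centre $c_B$ and radius $r_B$ is \emph{admissible} if
$r_B\le\min(1,1/|c_B|)$. Let $kB$ be the concentric ball of radius $kr_B$. If
$B$ is admissible, then
\begin{equation}\label{f: ball}
|x|\le 2/r_B\quad\text{on }B,\qquad\qquad
\bigl||x|^2-|c_B|^2\bigr|\le24\quad\text{on }4B.
\end{equation}
So the density of $\ga$ varies by a bounded factor on $4B$, and
$\ga(4B)\le C\,\ga(B)$.

We use the spaces of \cite{MM}, defined as in \cite{MMS}. The \emph{atoms} are
the constant $1$ and the functions $a$ that vanish outside an admissible ball
$B$ and satisfy $\norm{a}{\infty}\le\ga(B)^{-1}$ and $\int a\wrt\ga=0$. The
elements of $H^1(\ga)$ are the sums $f=\sum_j\la_ja_j$ in $L^1(\ga)$ with atoms
$a_j$ and $\sum_j|\la_j|<\infty$, and $\norm{f}{H^1}$ is the infimum of
$\sum_j|\la_j|$ over these decompositions. The space $BMO(\ga)$ is defined by
the finiteness of
$$
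\norm{f}{BMO}=\norm{f}{1}+\sup_{B\text{ admissible}}\
\frac1{\ga(B)}\int_B|f-f_B|\wrt\ga,
$$
where $f_B$ is the $\ga$-mean of $f$ over $B$. A bounded operator $T$ on
$L^2(\ga)$ is \emph{bounded from $H^1(\ga)$ to $L^1(\ga)$} if $\norm{Tf}{1}$ is
at most a constant times $\norm{f}{H^1}$ for all $f$ in
$H^1(\ga)\cap L^2(\ga)$. This subspace contains the atoms, so it is dense in
$H^1(\ga)$, and $T$ then has a unique bounded extension to $H^1(\ga)$.

Since $\partial_iH_\alpha=2\alpha_iH_{\alpha-e_i}$ and
$\partial_i^*H_\alpha=H_{\alpha+e_i}$, we can move all the derivatives in
\eqref{f: def} to the left:
\begin{equation}\label{f: shift}
\begin{aligned}
R_i&=\partial_iM(\cL), &\qquad S_i&=\partial_iM(\cL-1),\\
R_i^*&=\partial_i^*M(\cL+1), &\qquad S_i^*&=\partial_i^*M(\cL).
\end{aligned}
\end{equation}
Thus each transform has the form $DM(\cL+\ka)$, with
$D\in\{\partial_i,\partial_i^*\}$ and $\ka\in\{-1,0,1\}$. The identities
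$\sum_i\partial_i^*\partial_i=2\cL$ and
$\partial_i\partial_i^*=\partial_i^*\partial_i+2$ give
\begin{equation}\label{f: L2}
\norm{Dv}{2}^2\le2\sum_{j\ge0}(j+1)\,\norm{\Pi_jv}{2}^2
\end{equation}
for polynomials $v$. By approximation, \eqref{f: L2} holds whenever its
right-hand side is finite, with $Dv$ taken in the sense of distributions. Hence
the four transforms extend boundedly to $L^2(\ga)$, the formulae
\eqref{f: shift} remain valid there, and $R_i^*$ and $S_i^*$ are the adjoints of
$R_i$ and $S_i$.

Let $P_t=\e^{-t\cL}$ and $\mathrm{d}\mu(t)=(\pi t)^{-1/2}\wrt t$, so that
$\int_0^\infty\e^{-nt}\wrt\mu(t)=n^{-1/2}$ for $n>0$. If $g\in L^2(\ga)$ and
$\Pi_jg=0$ whenever $j+\ka\le0$, then
$\norm{\e^{-\ka t}P_tg}{2}\le\e^{-t}\norm{g}{2}$ and
\begin{equation}\label{f: sub}
M(\cL+\ka)g=\int_0^\infty\e^{-\ka t}P_tg\wrt\mu(t)\qquad\text{in }L^2(\ga).
\end{equation}
For bounded $f$, the function $P_tf(x)$ is smooth on $(0,\infty)\times\BR^d$ and
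solves the heat equation $\partial_tP_tf=-\cL P_tf$. With
$\sigma_t=\sqrt{1-\e^{-2t}}$, one has
\begin{equation}\label{f: Mehler}
\partial^\alpha P_tf(x)=\Bigl(\frac{\e^{-t}}{\sigma_t}\Bigr)^{|\alpha|}
\int_{\BR^d}f(\e^{-t}x+\sigma_tz)\,H_\alpha(z)\wrt\ga(z).
\end{equation}
For $\alpha=0$ this is Mehler's formula. The general case follows on
substituting $y=\e^{-t}x+\sigma_tz$ and differentiating the Gaussian, since
$(-\partial)^\alpha\e^{-|z|^2}=H_\alpha(z)\,\e^{-|z|^2}$. In particular,
$\norm{P_tf}{\infty}\le\norm{f}{\infty}$ and
\begin{equation}\label{f: der}
\norm{\partial^\alpha P_tf}{\infty}
\le C\,(\e^{2t}-1)^{-|\alpha|/2}\,\norm{f}{\infty},\qquad|\alpha|=1,2.
\end{equation}

Call $f$ \emph{normalised} if $\norm{f}{\infty}\le1$ and $\int f\wrt\ga=0$. The
following lemma shows that only the times $t>r_B^2$ matter.

\begin{lemma}\label{l: criterion}
Let $T=DM(\cL+\ka)$ be one of the operators \eqref{f: shift}. Suppose that for
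every normalised $f$ and every admissible ball $B$, of radius $r$,
\begin{equation}\label{f: large}
\Bigl|\int_{r^2}^\infty\e^{-\ka t}\,\nabla DP_tf(x)\wrt\mu(t)\Bigr|
\le\frac Cr\qquad\forall x\in B,
\end{equation}
the integral converging uniformly on $B$. Then $T$ is bounded from
$L^\infty(\ga)$ to $BMO(\ga)$.
\end{lemma}

\begin{proof}
The function $T1$ is $0$ or $2x_i$, and so it lies in $BMO(\ga)$. It is
therefore enough to consider a normalised $f$. We have
$\norm{Tf}{1}\le\norm{Tf}{2}\le C$. Fix an admissible ball $B$ of radius $r$,
and write
$$
Tf=DUf+h,\qquad\text{where}\quad U=\int_0^{r^2}\e^{-\ka t}P_t\wrt\mu(t).
$$
We shall bound the oscillation of $h$ on $B$ and the mean of $|DUf|$ over $B$.

Set $g=f-\Pi_1f$ if $T=S_i$, and $g=f$ otherwise. Then \eqref{f: sub} applies to
$g$, and $Tg=Tf$. Also $\nabla DP_tg=\nabla DP_tf$, because $\nabla\partial_i$
annihilates linear functions. Apply to \eqref{f: sub} the operator $\nabla D$,
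which is continuous from $L^2(\ga)$ to distributions, and subtract
$\nabla DUf$. This shows that the distributional gradient of $h$ on $B$ is the
integral in \eqref{f: large}. Hence $|h-h_B|\le C$ almost everywhere on $B$.

Now let $f_1=f\,\one_{4B}$ and $f_2=f-f_1$. Since $r\le1$, the operator $U$ acts
on the range of $\Pi_j$ as multiplication by
$$
\int_0^{r^2}\e^{-(j+\ka)t}\wrt\mu(t)
\le\e^2\int_0^\infty\e^{-(j+1)t}\wrt\mu(t)=\e^2\,(j+1)^{-1/2}.
$$
So $\norm{DUf_1}{2}\le C\,\norm{f_1}{2}$ by \eqref{f: L2}, and Schwarz's
inequality gives
$$
\int_B|DUf_1|\wrt\ga\le C\,\ga(B)^{1/2}\,\ga(4B)^{1/2}\le C\,\ga(B).
$$
To treat $f_2$, let $x\in B$ and $0<t\le r^2$. By \eqref{f: ball},
$|\e^{-t}x-x|\le t|x|\le2r$, so that $\e^{-t}x\in3B$. Thus
$f_2(\e^{-t}x+\sigma_tz)$ vanishes unless $\sigma_t|z|\ge r$, and its modulus is
always at most $\sigma_t|z|/r$. Then \eqref{f: Mehler} yields
$$
|\partial_iP_tf_2(x)|\le\frac1r\int_{\BR^d}2|z|^2\wrt\ga(z)=\frac dr.
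$$
Since also $|2x_iP_tf_2(x)|\le4/r$, we have $|DP_tf_2(x)|\le C/r$ for either
choice of $D$. The interval $(0,r^2)$ has $\mu$-measure $2r/\sqrt\pi$, and
therefore $|DUf_2|\le C$ on $B$.

Altogether $\int_B|Tf-(Tf)_B|\wrt\ga\le
\int_B\bigl(|h-h_B|+2\,|DUf|\bigr)\wrt\ga\le C\,\ga(B)$.
\end{proof}

\section{Statements of results}\label{s: results}

We shall prove the following theorem, which is \cite[Theorem~3.1]{MMS}.

\begin{theorem}[Mauceri, Meda and Sj\"ogren]\label{t: main}
Let $d\ge1$ and $1\le i\le d$. Each Riesz transform is bounded between the
spaces shown in exactly the dimensions listed in the table.
\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $R_i$ & $S_i$ & $R_i^*$ & $S_i^*$\\
\hline\hline
$H^1(\ga)\to L^1(\ga)$ & $d=1$ & $d=1$ & all $d$ & all $d$\\
\hline
$L^\infty(\ga)\to BMO(\ga)$ & all $d$ & all $d$ & $d=1$ & $d=1$\\
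\hline
\end{tabular}
\end{center}
\medskip
\end{theorem}

\begin{remark}
For $d\ge2$ the proof exhibits a bounded function whose image is outside
$BMO(\ga)$: if $k\ne i$ and $f(x)=\sgn x_k$, then neither $R_i^*f$ nor $S_i^*f$
belongs to that space.
\end{remark}

The following consequence is also noted in \cite{MMS}.

\begin{corollary}
The operator $x_iM(\cL)$ and its adjoint have both endpoint properties if $d=1$,
and neither of them if $d\ge2$.
\end{corollary}

\begin{proof}
These operators are $(R_i+S_i^*)/2$ and $(R_i^*+S_i)/2$. At each endpoint, both
summands are bounded if $d=1$, and exactly one is bounded if $d\ge2$.
\end{proof}

\section{Boundedness of $R_1^*$ and $S_1^*$ in one dimension}\label{s: one}

We verify \eqref{f: large} for $d=1$, $D=\partial_1^*$ and $\ka\in\{0,1\}$. Let
$f$ be normalised, and let $x$ lie in an admissible ball $B$ of radius $r$.
First,
\begin{equation}\label{f: decay}
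|P_tf(x)|\le C\,\e^{-t}(1+|x|)\le C\,\e^{-t}/r\qquad\forall t>0.
\end{equation}
This is clear for $t\le1$. For $t>1$ it follows from
$P_tf(x)=\int\bigl(P_tf(x)-P_tf(y)\bigr)\wrt\ga(y)$, since $P_tf$ has Lipschitz
constant at most $C\e^{-t}$ by \eqref{f: der}.

On the line,
$$
\partial_1\partial_1^*=2+2x\,\partial_1-\partial_1^2=2\,(\cL+1).
$$
The first equality, with \eqref{f: der} and \eqref{f: decay}, shows that the
integral in \eqref{f: large} converges uniformly on $B$. The second, with the
heat equation, shows that its integrand is
$$
-2\,v'(t)+2\,(1-\ka)\,v(t),\qquad\text{where}\quad v(t)=\e^{-\ka t}P_tf(x).
$$
By \eqref{f: decay}, $\int_0^\infty|v|\wrt\mu\le C/r$. Since $|v|\le1$, an
integration by parts gives
$$
\Bigl|\int_{r^2}^\infty v'(t)\,\frac{\mathrm{d}t}{\sqrt t}\Bigr|
=\Bigl|-\frac{v(r^2)}r+\frac12\int_{r^2}^\infty v(t)\,
\frac{\mathrm{d}t}{t^{3/2}}\Bigr|\le\frac2r.
$$
This proves \eqref{f: large}. By Lemma~\ref{l: criterion}, $R_1^*$ and $S_1^*$
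are bounded from $L^\infty(\ga)$ to $BMO(\ga)$ when $d=1$.

\section{Boundedness of $R_i$ and $S_i$ in all dimensions}\label{s: all}

Here $d$ is arbitrary, $D=\partial_i$ and $\ka\in\{-1,0\}$. For normalised $f$,
\eqref{f: der} gives
$$
\norm{\e^{-\ka t}\,\nabla\partial_iP_tf}{\infty}
\le\frac{C\,\e^t}{\e^{2t}-1}=\frac{C}{2\sinh t}\le\frac Ct.
$$
Since $\int_{r^2}^\infty t^{-3/2}\wrt t=2/r$, the hypothesis of
Lemma~\ref{l: criterion} holds. Thus $R_i$ and $S_i$ are bounded from
$L^\infty(\ga)$ to $BMO(\ga)$.

\section{Unboundedness results}\label{s: unb}

Let $d\ge2$, and let $T=\partial_i^*M(\cL+\ka)$ with $\ka\in\{0,1\}$, so that
$T$ is $S_i^*$ or $R_i^*$. Choose $k\ne i$ and put $f(x)=\sgn x_k$. We show that
$Tf\notin BMO(\ga)$.

Mehler's formula gives $P_tf(x)=\erf\bigl(x_k/\sqrt{\e^{2t}-1}\bigr)$, where
$\erf s=2\pi^{-1/2}\int_0^s\e^{-z^2}\wrt z$. Since $f$ has mean zero,
\eqref{f: sub} shows that $M(\cL+\ka)f(x)=u(x_k)$, where $u$ is the odd function
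$$
u(s)=\int_0^\infty\e^{-\ka t}\,
\erf\Bigl(\frac s{\sqrt{\e^{2t}-1}}\Bigr)\wrt\mu(t).
$$
As $u(x_k)$ does not depend on $x_i$,
$$
Tf(x)=2\,x_i\,u(x_k).
$$
Let $0<s<1$. The integrand defining $u(s)$ is positive. For $s^2\le t\le1$ it is
at least $c\,s/\sqrt t$, because then $\e^{2t}-1\le9t$ and $s/\sqrt t\le1$.
Hence
\begin{equation}\label{f: log}
u(s)\ge c\,s\int_{s^2}^1\frac{\mathrm{d}t}t\ge c\,s\log\frac1s.
\end{equation}

For $0<r<1/2$, let $B$ be the admissible ball with centre $r^{-1}e_i$ and radius
$r$. Since $Tf$ is odd in $x_k$, its mean over $B$ is zero. The set
$E=\{x\in B:x_k>r/2\}$ satisfies $\ga(E)\ge c\,\ga(B)$ by \eqref{f: ball}. On
$E$ we have $x_i\ge1/(2r)$ and $r/2<x_k<r$, so that $Tf\ge c\log(1/r)$ there by
\eqref{f: log}. Therefore
$$
\frac1{\ga(B)}\int_B|Tf-(Tf)_B|\wrt\ga\ge c\,\log\frac1r.
$$
Letting $r\to0$, we conclude that $Tf\notin BMO(\ga)$.

\section{Duality arguments}\label{s: dual}

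The second row of the table is now established. To obtain the first row, we use
the next lemma. It is \cite[Lemma~7.1]{MMS}; we prove it directly from the
definitions.

\begin{lemma}\label{l: duality}
For a bounded operator $T$ on $L^2(\ga)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is bounded from $H^1(\ga)$ to $L^1(\ga)$;
\item[(ii)] $T^*$ is bounded from $L^\infty(\ga)$ to $BMO(\ga)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\norm{g}{\infty}\le1$ and $h=T^*g$. Then
$\norm{h}{1}\le\norm{h}{2}\le\norm{T}{L^2\to L^2}$.

Assume (i), and let $B$ be admissible. Choose a function $\theta$ with
$|\theta|\le1$ and $\theta\,\overline{(h-h_B)}=|h-h_B|$. Then
$a=(\theta-\theta_B)\one_B/(2\ga(B))$ is an atom, and
$$
\frac1{\ga(B)}\int_B|h-h_B|\wrt\ga=2\,\prodo ah=2\,\prodo{Ta}g
\le2\,\norm{T}{H^1\to L^1}.
$$
This proves (ii).

Assume (ii). Let $\tau_N$ be the nearest-point projection of $\BC$ onto the disc
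$\{|w|\le N\}$, and put $h_N=\tau_N\circ h$. The map $\tau_N$ is $1$-Lipschitz,
and $|h_N|\le|h|$. If $a$ is an atom of mean zero with ball $B$, then
$$
|\prodo a{h_N}|=|\prodo a{h_N-\tau_N(h_B)}|
\le\frac1{\ga(B)}\int_B|h-h_B|\wrt\ga\le\norm{h}{BMO}.
$$
The same bound holds for $a=1$. Now let $f=\sum_j\la_ja_j$ be an atomic
decomposition of a function in $H^1(\ga)\cap L^2(\ga)$. The series converges in
$L^1(\ga)$ and $h_N$ is bounded, so
$|\prodo f{h_N}|\le\norm{h}{BMO}\sum_j|\la_j|$. Since $fh\in L^1(\ga)$, we may
let $N\to\infty$ by dominated convergence, and obtain
$$
|\prodo{Tf}g|=|\prodo fh|\le\norm{T^*}{L^\infty\to BMO}\sum_j|\la_j|.
$$
Taking the supremum over $g$ and the infimum over the decompositions of $f$, we
get (i).
\end{proof}

By the lemma and Section~\ref{s: all}, $R_i^*$ and $S_i^*$ are bounded from
$H^1(\ga)$ to $L^1(\ga)$ for every $d$. By the lemma and Sections~\ref{s: one}
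and~\ref{s: unb}, $R_i$ and $S_i$ have this property exactly when $d=1$. This
finishes the proof of Theorem~\ref{t: main}.

\end{document}
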